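\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\title{A direct construction of the cube structure on the determinant of cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{ptheo}[subsection]{Main theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\isom}{\xrightarrow{\ \sim\ }}
\newcommand{\pto}{\rightsquigarrow}
\newcommand{\PIC}{\mathit{PIC}}
\newcommand{\PICgr}{\mathit{PICgr}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\setcounter{section}{-1}

\begin{abstract}
We give a short proof of Ducrot's theorem that the determinant of
cohomology of a flat projective morphism of relative dimension $n$
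carries a canonical $(n+2)$-cube structure, which extends the norm and
is compatible with restriction to divisors. Each trivialisation comes
from a single acyclic complex, with no induction on $n$. We treat both
the graded and the ungraded determinant.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
The theorem of the cube says that the third difference of a line bundle
on an abelian variety is trivial. \textsc{Breen} \cite{Br} isolated the
identities satisfied by such a trivialisation, under the name of cube
structure. Now let $\pi:X\to S$ be flat and projective, of relative
dimension $n$. \textsc{Ducrot} \cite{D1}, \cite[Theorem 4.2]{D2} showed
that the $(n+2)$-nd difference of the functor
$L\mapsto\det R\pi_*L$ has a trivialisation of the same kind. As a
result the $(n+1)$-st difference is multi-additive. It is the
intersection bundle of \textsc{Deligne} \cite{De}, constructed in other
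ways by \textsc{Elkik} \cite{El} and \textsc{Mu\~noz Garc\'ia}
\cite{MG}; see also \textsc{Dolce} \cite{Do} for integral schemes.

\subsection{}
The proof in \cite{D1} is an induction on $n$. It restricts to a
divisor, compares two divisors, with a separate argument for curves, and
removes the choice of divisor by passing to universal divisors and
extending across subsets of depth two. This handles sufficiently
positive bundles, and a last step removes the positivity.
\textsc{Boucksom} and \textsc{Eriksson} \cite[Appendix A]{BE} derive
from \cite{D2} a version for $\mathbb Q$-line bundles.
\textsc{R\"ossler} \cite[\S3]{Ro} considers the trivialisation for
smooth morphisms. \textsc{Eriksson} and \textsc{Freixas i Montplet}
\cite[\S8]{EF} recover the cube structure on the $\mathbb Q$-line bundle
from their Deligne--Riemann--Roch isomorphism. For the journal version
\cite{D2} we rely on the accounts in \cite{BE,EF}.

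\subsection{}
Here we replace each edge of a cube, locally on $S$, by a complex
supported in codimension one. If the $n+2$ supports are in general
position, the tensor product of these complexes is acyclic, and this
gives the trivialisation. Any $n+1$ of the factors already have an
acyclic product, so the choice of the remaining one does not matter. The
cube axioms follow by permuting factors and taking direct sums. The
argument rests on two short lemmas, \ref{exchange} and \ref{moving}.
Beyond the formal properties of the determinant, it uses only Serre
vanishing and the semicontinuity of fibre dimension. The supports are
merely closed sets, so no regular sequences, universal divisors or
extension theorems are needed.

\subsection{}
A word on signs is necessary. The theorem of \cite{D1} is stated for
ungraded lines, while its restriction isomorphisms and its proof use
graded lines. We prove both forms. The graded structure
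(\ref{main}) is entirely canonical. The ungraded one (\ref{ungraded}) is
canonical up to an automorphism $L\mapsto\pm1$ of the determinant
functor, and its restriction isomorphisms must be normalised by signs.
Example \ref{example} shows that, already for surfaces, no construction
can avoid this. The ungraded statement of \cite{D1} has to be read in
this sense.

\subsection{}
Several ideas are borrowed. Determinants of acyclic Koszul complexes go
back to \textsc{Cayley} (see \cite{GKZ}), and Koszul complexes compute
intersection numbers in \cite[\S1]{D1}. Lemma \ref{exchange} is a
concrete form of the biadditivity of the tensor product of virtual
objects, which \textsc{Deligne} \cite[\S\S4, 7]{De} applies to virtual
bundles of rank zero on curves. Changing generic sections one at a time
is the method of symbols of \cite{De,El}. Comparing two differentials on
one graded object is familiar from \textsc{Nenashev} \cite{Ne} and
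\textsc{Grayson} \cite{Gr}. Symmetric powers of the augmentation ideal
are used to describe the cube relations in \cite{AHS}.

\subsection{Plan of the article}
\begin{enumerate}
\item Preliminaries on determinants, and the two lemmas.
\item Cubes and cube structures.
\item The main theorem.
\item Forgetting the grading.
\end{enumerate}

\section{Technical preliminaries}

Throughout, $S$ is locally noetherian and $\pi:X\to S$ is projective and
flat, with fibres of dimension at most $n$. A \emph{complex} is a
bounded complex of coherent $\oo_X$-modules flat over $S$. It is
\emph{locally free} if its terms are. Tensor products of complexes, and
permutations of their factors, follow the Koszul sign rule.

\subsection{The determinant}
Let $\PIC(S)$ be the Picard category of line bundles on $S$, and
$\PICgr(S)$ that of graded line bundles, where factors of degrees $d$
and $e$ commute with the sign $(-1)^{de}$. For a complex $E$, put
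$\delta(E)=\det R\pi_*E\in\PICgr(S)$. Its degree is the Euler
characteristic $\chi(E)$ on the fibres. We use the following properties,
due to \textsc{Knudsen} and \textsc{Mumford} \cite[Chapter I]{KM} (see
also \cite{Kn}).
\begin{itemize}
\item[(D1)] $\delta$ is a functor for quasi-isomorphisms, and
$\delta(0)=\oo_S$.
\item[(D2)] An exact sequence $0\to E'\to E\to E''\to0$ gives an
isomorphism $\delta(E')\otimes\delta(E'')\simeq\delta(E)$. It is natural
for quasi-isomorphisms of sequences, and reduces to (D1) if $E'$ or
$E''$ is zero. In a $3\times3$ diagram of short exact sequences, the
decompositions of the central determinant by rows and by columns agree,
through the commutativity isomorphism of $\PICgr(S)$.
\item[(D3)] These data commute with base change and with isomorphisms of
$S$-schemes. For a complex on a closed subscheme flat over $S$, they can
be computed on that subscheme.
\end{itemize}
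If $E$ is acyclic, the map $0\to E$ gives a trivialisation $\tau(E)$ of
$\delta(E)$. Morphisms of acyclic complexes preserve $\tau$, and
$\tau(E\oplus E')=\tau(E)\otimes\tau(E')$.

\subsection{Change of differential}\label{change}
The filtration of $E$ by the subcomplexes $E^{\geq j}$ gives
\[
\delta(E)\simeq\bigotimes_j\delta(E^j[-j]).
\]
The right side does not involve the differential. So two differentials
$d,d'$ on the same graded sheaf give an isomorphism
$\delta(E,d)\simeq\delta(E,d')$, and these isomorphisms are transitive.

By the $3\times3$ property, applied at each step of the filtration, the
displayed isomorphism turns (D2) into the product of the isomorphisms
(D2) in each degree. Hence \emph{change of differential commutes with}
(D2), for any exact sequence of graded sheaves whose maps respect both
the old and the new differentials. In particular it commutes with
isomorphisms that respect both.

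\subsection{Paths}
A \emph{path} $\gamma:E\pto E'$ is a finite chain of complexes from $E$
to $E'$, in which each step is a quasi-isomorphism, in either direction,
or a change of differential. It induces an isomorphism
$\delta(\gamma):\delta(E)\isom\delta(E')$. Paths can be composed and
reversed. They can also be added, by following one summand and then the
other. By (D2) and \ref{change},
\begin{equation}\label{sum}
\delta(\gamma\oplus\gamma')=\delta(\gamma)\otimes\delta(\gamma').
\end{equation}
A path is \emph{locally free} if all its complexes are. If the path
$\gamma$ or the complex $F$ is locally free, then $\gamma\otimes F$ is a
path. In the first case this holds because an acyclic locally free
complex is locally contractible.

\begin{lemma}\label{exchange}
Let $\gamma:E\pto E'$ and $\eta:F\pto F'$ be paths, at least one of them
locally free. Then the following square commutes:
\[
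\begin{CD}
\delta(E\otimes F)@>{\delta(\gamma\otimes F)}>>\delta(E'\otimes F)\\
@V{\delta(E\otimes\eta)}VV @VV{\delta(E'\otimes\eta)}V\\
\delta(E\otimes F')@>{\delta(\gamma\otimes F')}>>\delta(E'\otimes F').
\end{CD}
\]
In particular, if $Q$ is acyclic and locally free, then
$\delta(\gamma\otimes Q)$ sends $\tau(E\otimes Q)$ to
$\tau(E'\otimes Q)$.
\end{lemma}

\begin{proof}
We may assume that each path has one step. For two quasi-isomorphisms
use (D1). For two changes of differential use transitivity. By symmetry,
it remains to treat the case where $\gamma$ is a quasi-isomorphism $f$
and $\eta$ is a change of differential. Filter the four complexes by
means of the $F^{\geq j}$. The graded pieces $E\otimes F^j[-j]$ and
$E'\otimes F^j[-j]$ do not involve the differential of $F$. Decompose
the four determinants accordingly. By \ref{change}, both vertical arrows
become the identity. By (D2), both horizontal arrows become
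$\bigotimes_j\delta(f\otimes F^j[-j])$. For the last assertion, take for
$\eta$ the quasi-isomorphism $0\to Q$.
\end{proof}

Thus locally free paths $\gamma_i:E_i\pto P_i$ induce an isomorphism
\[
\delta(\gamma_1\otimes\cdots\otimes\gamma_m):
\delta(E_1\otimes\cdots\otimes E_m)\isom
\delta(P_1\otimes\cdots\otimes P_m)
\]
which does not depend on the order in which they are followed.

\subsection{Edges and moves}
For line bundles $A,B$ on $X$, the \emph{edge} $(A,B)$ is the complex
$A[1]\oplus B$ with zero differential. Fix $s\in S$. A \emph{move} of an
edge $E$ is a locally free path $\gamma:E\pto P$, defined over a
neighbourhood of $s$. Its \emph{support} $Z(\gamma)$ is the closed set
where $P$ is not exact.

Let finitely many moves be given. A new move $\eta$ is
\emph{transverse} to them if
\[
\dim\bigl(Y\cap Z(\eta)\bigr)\leq\dim Y-1
\]
whenever $Y$ is $X_s$, or the intersection of $X_s$ with some of the
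given supports. Here $\dim\emptyset=-\infty$.

\begin{lemma}\label{moving}
Every edge has a move whose support avoids a prescribed finite subset
$\Sigma$ of $X_s$. Hence it has a move transverse to any given finite
set of moves.
\end{lemma}

\begin{proof}
Supports are closed, so after specialising we may assume that the points
of $\Sigma$ are closed in $X_s$. Give $\Sigma$ its reduced structure.
Let the edge be $(A,B)$, and let $M$ be a high power of a relatively
ample bundle. By Serre vanishing over $\oo_{S,s}$, generators of
$M\otimes A^{-1}$ and $M\otimes B^{-1}$ on $\Sigma$ lift to sections
over a neighbourhood of $s$. This gives maps $a:A\to M$ and $b:B\to M$
which are invertible at the points of $\Sigma$. Take the path
\[
(A,B)\ \hookrightarrow\ (A,B)\oplus[M\xrightarrow{1}M]\ \pto\
[A\xrightarrow{a}M]\oplus[B\xrightarrow{b}M],
\]
where $[A\to M]$ is in degrees $-1,0$ and the other two brackets are in
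degrees $0,1$. The first step is a quasi-isomorphism. The second is a
change of differential on the graded sheaf with terms $A$, $B\oplus M$,
$M$. The last complex is exact at the points of $\Sigma$.

For the second assertion, let $\Sigma$ consist of the generic points of
the irreducible components of all the sets $Y$.
\end{proof}

\section{Cubes and cube structures}

\subsection{Cubes}
An \emph{$m$-cube} $K$ in $\PIC(X)$ is a family of line bundles
$(K_v)_{v\in\{0,1\}^m}$ with identifications
$K_v=L_0\otimes L_1^{v_1}\otimes\cdots\otimes L_m^{v_m}$. Isomorphisms
of cubes are those induced by isomorphisms of the $L_i$. Faces of cubes
are cubes, and a permutation $\sigma$ of the coordinates gives a cube
$\sigma^*K$. If the face $v_i=1$ of $K$ is the face $v_i=0$ of $K'$,
deleting this common face gives the glued cube $K*_iK'$.

Place $K_v$ in degree $|v|-m$, where $|v|=\sum v_i$. The resulting
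complex, with zero differential, is a product of edges:
\[
\bigoplus_vK_v[m-|v|]=E_1\otimes\cdots\otimes E_m,\qquad E_i=(A_i,B_i),
\]
for any choice of $A_i$ with $\bigotimes A_i\simeq L_0$, where
$B_i=A_i\otimes L_i$. We call this a \emph{factorisation} of $K$. Two
factorisations differ by twisting each $E_i$ by a line bundle $T_i$,
with $\bigotimes T_i\simeq\oo_X$. We write $\delta(K)$ for the
determinant of this complex.

\subsection{Three isomorphisms}\label{three}
The following isomorphisms are unaffected by such twists, so they do not
depend on the factorisation.

(a) \emph{Symmetry.} Permuting the factors $E_i$ gives
$\delta(K)\simeq\delta(\sigma^*K)$.

(b) \emph{Gluing.} The cubes $K$, $K'$ and $K*_iK'$ have factorisations
which agree except in the $i$-th place, where they are $(A,B)$, $(B,C)$
and $(A,C)$. Let
\[
g:(A,B)\oplus(B,C)\pto(A,C)
\]
be the path which takes the identity of $B$ as differential and then
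projects onto $(A,C)$. Tensored with the other factors, it gives
$\delta(K)\otimes\delta(K')\simeq\delta(K*_iK')$.

(c) \emph{Restriction.} Suppose that $E_i=(A,A(D))$, where $D$ is a
relative effective Cartier divisor. Let $K_D$ be the restriction to $D$
of the face $v_i=1$. The path
\[
\rho:(A,A(D))\pto[A\hookrightarrow A(D)]\longrightarrow A(D)|_D,
\]
tensored with the other factors, gives $\delta_X(K)\simeq\delta_D(K_D)$.

\subsection{The ungraded determinant}\label{signs}
Let $\delta':\PIC(X)\to\PIC(S)$ be $\delta$ with the grading forgotten,
and put
\[
\delta'(K)=\bigotimes_v\delta'(K_v)^{(-1)^{m-|v|}}.
\]
Here too there are symmetry, gluing and restriction isomorphisms. They
are given by permuting factors, by cancelling factors, and by the
isomorphisms
\[
r_L:\delta'_X(L(D))\otimes\delta'_X(L)^{-1}\isom\delta'_D(L(D)|_D)
\]
attached to the sequences $0\to L\to L(D)\to L(D)|_D\to0$.

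The acyclic complex $L\xrightarrow{1}L$, in degrees $-k-1,-k$, makes
$\delta(L[k+1])$ inverse to $\delta(L[k])$. So, if we order the vertices
lexicographically, the line underlying $\delta(K)$ becomes $\delta'(K)$.
Now decompose \ref{three} vertex by vertex. Then (a) is a sum of maps
$\pm1:L\to L$; (b) removes a sum of complexes $L\xrightarrow{\pm1}L$;
and (c) is a sum of shifts of $[L\to L(D)]\to L(D)|_D$, with signs on
the arrows. By (D2), the graded and ungraded isomorphisms therefore
differ only through reorderings of graded lines and factors
$\delta(-1_L)=(-1)^{\chi(L)}$. Thus \emph{they agree up to signs which
depend only on the operation and on the Euler characteristics of the
vertices}. We shall not need the values of these signs.

\begin{Def}
An \emph{$m$-cube structure} on $\delta$ assigns to each $m$-cube $K$ a
trivialisation $\psi_K$ of $\delta(K)$, in such a way that:
\begin{itemize}
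\item[(i)] an isomorphism $K\simeq K'$ sends $\psi_K$ to $\psi_{K'}$;
\item[(ii)] gluing sends $\psi_K\otimes\psi_{K'}$ to $\psi_{K*_iK'}$;
\item[(iii)] symmetry sends $\psi_K$ to $\psi_{\sigma^*K}$.
\end{itemize}
Cube structures on $\delta'$ are defined in the same way, with the
ungraded isomorphisms; this is the definition of \cite{D1}.
\end{Def}

\subsection{The norm}\label{norm}
Let $n=0$, so that $\pi$ is finite. Locally on $S$, every line bundle on
$X$ is trivial, and every $2$-cube is isomorphic to
$(\oo_X,\oo_X)\otimes(\oo_X,\oo_X)$. Its determinant is trivialised by
cancelling the four factors $(\det\pi_*\oo_X)^{\pm1}$ in pairs. For
$\delta$, this means putting the differential $1$ on the first edge and
using $\tau$. A unit of $\oo_X$ acts on $\det\pi_*\oo_X$ by its norm,
and the norm is multiplicative, so these local trivialisations glue. We
call the result the \emph{norm structure}. On $\delta'$ it visibly
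satisfies (i)--(iii), and it expresses the usual isomorphism
$N_{X/S}(L\otimes L')\simeq N_{X/S}(L)\otimes N_{X/S}(L')$.

\section{Construction of the cube structure}

\begin{ptheo}\label{main}
Let $S$ be locally noetherian, and let $\pi:X\to S$ be projective and
flat with fibres of dimension at most $n$. Then $\delta$ has a canonical
$(n+2)$-cube structure $\psi$. It commutes with base change and with
isomorphisms of $S$-schemes, and has the following properties.
\begin{enumerate}
\item If $n=0$, it is the norm structure.
\item If $n\geq1$ and $D$ is a relative effective Cartier divisor, the
restriction isomorphisms send $\psi_K$ to $\psi_{K_D}$, the
trivialisation given by the $(n+1)$-cube structure on $\delta_D$.
\end{enumerate}
\end{ptheo}

The proof occupies \ref{construction}--\ref{properties}. Put $m=n+2$.

\subsection{Construction}\label{construction}
Let $K$ be an $m$-cube, factorised as $E_1\otimes\cdots\otimes E_m$, and
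let $s\in S$. A family of moves $\gamma_i:E_i\pto P_i$, for some or all
of the indices $i$, is \emph{general at $s$} if
\[
\dim\Bigl(X_s\cap\bigcap_{i\in J}Z(\gamma_i)\Bigr)\leq n-|J|
\]
for every set $J$ of its indices. A general family stays general when we
add a move transverse to it. So, by Lemma \ref{moving}, every general
family, including the empty one, extends to a general family
$\gamma=(\gamma_1,\dots,\gamma_m)$.

The fibre dimension of a proper morphism is upper semicontinuous
\cite[13.1.5]{EGA}. Hence $\gamma$ is general at every point of some
neighbourhood $U$ of $s$. Over $U$, any $n+1$ of the supports have empty
intersection. A tensor product of locally free complexes is exact
wherever one factor is. Therefore \emph{the product of any $n+1$ of the
$P_i$ is acyclic over $U$}, and so is the product of all of them. Define
a trivialisation of $\delta(K)|_U$ by
\[
\psi(\gamma)=\delta(\gamma_1\otimes\cdots\otimes\gamma_m)^{-1}
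\bigl(\tau(P_1\otimes\cdots\otimes P_m)\bigr).
\]

\subsection{Independence of the choices}
We claim that $\psi(\gamma)=\psi(\gamma')$ near $s$, if both families
are general at $s$.

Suppose first that they differ only in the $i$-th place. Follow the
$i$-th move last. The claim then says that the path
$\gamma_i'\gamma_i^{-1}:P_i\pto P_i'$, tensored with
$Q=\bigotimes_{j\neq i}P_j$, preserves $\tau$. Since $Q$ is acyclic,
this is Lemma \ref{exchange}.

In general, choose moves $\eta_1,\dots,\eta_m$ of $E_1,\dots,E_m$ in
turn, each transverse to the moves of $\gamma$ and $\gamma'$ together
with the preceding $\eta_j$. All the families
\[
(\eta_1,\dots,\eta_k,\gamma_{k+1},\dots,\gamma_m),\qquad 0\leq k\leq m,
\]
are general at $s$, and consecutive ones differ in one place. So
$\psi(\gamma)=\psi(\eta)$ near $s$. Likewise $\psi(\gamma')=\psi(\eta)$,
which proves the claim.

The $\psi(\gamma)$ therefore glue to a trivialisation $\psi_K$ over $S$.
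It does not depend on the factorisation, since twisting each $\gamma_i$
by $T_i$ changes neither the supports nor the product path.

\subsection{The axioms}
An isomorphism of cubes, an isomorphism of $S$-schemes or a base change
carries general families to general families. By (D1) and (D3) it
preserves $\psi$. In particular (i) holds.

A permutation of a general family is general. Permuting tensor factors
commutes with each step of the moves, and the order of the moves does
not matter. This gives (iii).

For (ii), use the notation of \ref{three}(b). Choose a general family
$(\gamma_j)_{j\neq i}$, and then moves $\alpha:(A,B)\pto P$ and
$\beta:(B,C)\pto P'$ transverse to it. The move
\[
(\alpha\oplus\beta)\,g^{-1}:(A,C)\pto P\oplus P'
\]
has support $Z(\alpha)\cup Z(\beta)$, so it is transverse as well. Use
these three moves to compute $\psi_K$, $\psi_{K'}$ and $\psi_{K*_iK'}$,
following the $i$-th move first. By \eqref{sum}, axiom (ii) becomes the
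multiplicativity of $\tau$ for a direct sum.

\subsection{Norm and restriction}\label{properties}
For (1), we may assume that $E_1=E_2=(\oo_X,\oo_X)$. Let $\gamma_1$ put
the differential $1$ on $E_1$, and extend it to a general family
$(\gamma_1,\gamma_2)$. As $P_1$ is acyclic, the path
$P_1\otimes\gamma_2$ preserves $\tau$, by Lemma \ref{exchange}. So
$\psi_K$ comes from $\tau(P_1\otimes E_2)$, as in \ref{norm}.

For (2), we may assume by (iii) that $E_1=(A,A(D))$. Take for $\gamma_1$
the first step of $\rho$, so that $P_1=[A\hookrightarrow A(D)]$. Its
support is $D$, whose fibres have dimension at most $n-1$. Extend it to
a general family $\gamma$. The inequalities for the sets $J$ containing
$1$ say that $(\gamma_2|_D,\dots,\gamma_m|_D)$ is general for $D/S$,
with $n-1$ in place of $n$. So this family, with one move twisted by
$A(D)|_D$, computes $\psi_{K_D}$. By Lemma \ref{exchange}, $\rho$
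commutes with $\gamma_2,\dots,\gamma_m$. It remains to see that
\[
P_1\otimes P_2\otimes\cdots\otimes P_m\longrightarrow
A(D)|_D\otimes P_2\otimes\cdots\otimes P_m
\]
preserves $\tau$. This holds because it is a morphism of acyclic
complexes. The main theorem is proved.\qed

\begin{rem}\label{unique}
Properties (1) and (2) characterise $\psi$ among the systems of cube
structures that are local on $S$. Indeed, let $E_1=(A,B)$. As in Lemma
\ref{moving}, choose $a$ and $b$ invertible at the associated points of
$X_s$. Near $s$ they identify $M$ with $A(D)$ and with $B(D')$, for
relative effective Cartier divisors $D$ and $D'$. Gluing $(A,B)$ to
$(B,M)$ gives $(A,M)$. So (ii) and (2) determine $\psi_K$ from the
structures on $D$ and $D'$.
\end{rem}

\section{Forgetting the grading}

By \ref{signs}, we may regard $\psi_K$ as a trivialisation of
$\delta'(K)$. It satisfies (i), and it satisfies (ii) and (iii) up to
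sign. We now remove these signs by a formal argument. We may assume that
$S$ is connected. A \emph{sign} is one of the elements $\pm1$ of
$\Gamma(S,\oo_S)^\times$, and a \emph{character} is a homomorphism to
the group of signs.

\subsection{Numerical cubes}
Let $N$ be the quotient of $\operatorname{Pic}(X)$ by the subgroup of
those $L$ such that $\chi(G\otimes L)=\chi(G)$ for every coherent sheaf
$G$ on every fibre. By Snapper's theorem \cite[Chapter I]{Kl},
$\chi(G\otimes L^k)$ is a polynomial in $k$. A periodic polynomial is
constant, so $N$ is torsion-free.

Fix $m\geq1$. The \emph{class} of an $m$-cube is the image of
$(L_0,\dots,L_m)$ in $N^{m+1}$. Let $F$ be the free abelian group on the
set $N^{m+1}$. Let $R\subset F$ be generated by the elements
$K+K'-K*_iK'$ and $K-\sigma^*K$. Put $\Lambda=\Z[N]$, and define
\[
\partial:F\to\Lambda,\qquad
(x_0,\dots,x_m)\mapsto[x_0]\prod_{i=1}^m([x_i]-1).
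\]
This is the alternating sum of the vertices, and it vanishes on $R$.

\begin{lemma}\label{characters}
Every character of $R$ extends to $F$. Every character of $F/R$ is
$u\circ\partial$ for some character $u$ of the additive group $\Lambda$.
\end{lemma}

\begin{proof}
An injection of abelian groups with torsion-free cokernel stays
injective modulo $2$, so characters extend along it. It is therefore
enough to show that $F/R\to\Lambda$ is injective with torsion-free
cokernel. By passage to the direct limit, we may assume that $N=\Z^r$.

The bar resolution presents the augmentation ideal $I$ of $\Lambda$ by
generators $e_x=[x]-1$ and relations $e_{x+y}=e_x+[x]e_y$. These are the
gluing relations, so $F/R=\Sym^m_\Lambda I$. Now $\Lambda$ is a Laurent
polynomial ring, and $I$ is generated by the regular sequence
$t_1-1,\dots,t_r-1$. For such an ideal $\Sym^m_\Lambda I\to I^m$ is an
isomorphism \cite{Mi}, and each $I^k/I^{k+1}$ is free over
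$\Lambda/I=\Z$.
\end{proof}

\begin{theo}\label{ungraded}
Under the hypotheses of \ref{main}, the functor
$\delta':\PIC(X)\to\PIC(S)$ has an $(n+2)$-cube structure
$\psi'_K=c(K)\psi_K$, where the sign $c(K)$ depends only on the class of
$K$. Any two such structures differ by an automorphism $L\mapsto\pm1$ of
the functor $\delta'$. Moreover:
\begin{enumerate}
\item If $n=0$, then $\psi'$ is the norm structure.
\item Let $n\geq1$, let $D$ be a relative effective Cartier divisor, and
take any such structures on $\delta'_X$ and $\delta'_D$. There are signs
$u(L)$, depending only on the class of $L$ in $N$, such that the
restriction isomorphisms defined by the $u(L)r_L$ send $\psi'_K$ to
$\psi'_{K_D}$.
\end{enumerate}
\end{theo}

\begin{proof}
Take $m=n+2$. Each instance of (ii) or (iii) holds for $\psi$ in
$\delta'$ up to a sign. By \ref{signs}, this sign depends only on the
operation and on the classes of the cubes. We claim that these signs,
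attached to the generators of $R$, define a character of $R$.

A linear relation between generators involves only a finitely generated,
hence free, subgroup $N_0$ of $N$. Lift a basis of $N_0$ to line bundles
$H_j$, and put $H^x=\bigotimes H_j^{x_j}$. This lifts each element of
$N_0^{m+1}$ to a cube, compatibly with gluing and permutation. For a
combination $f=\sum n_KK$ of such cubes, $\bigotimes\psi_K^{n_K}$
trivialises
\[
\bigotimes_{x\in N_0}\delta'(H^x)^{(\partial f)_x},
\]
where $(\partial f)_x$ is the coefficient of $[x]$. If $\partial f=0$,
this trivialisation is a unit on $S$. The unit is multiplicative in $f$,
and on a generator of $R$ it is the sign in question. This proves the
claim.

By Lemma \ref{characters}, the character extends to a character $c$ of
$F$. Then $c(K)\psi_K$ satisfies (i)--(iii). Two choices of $c$ differ
by a character $u\circ\partial$ of $F/R$, that is, by the automorphism
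$L\mapsto u([L])$ of $\delta'$.

If $n=0$, then $N=0$ and $\partial=0$, so $c$ is unique. The norm
structure is one possible choice, by \ref{main}(1) and \ref{signs}. This
gives (1).

For (2), let $K_0$ be an $(n+1)$-cube on $X$, and let $K$ be the
$(n+2)$-cube with opposite faces $K_0$ and $K_0(D)$. By \ref{main}(2)
and \ref{signs}, the $r_L$ send $\psi'_K$ to $\pm\psi'_{K_D}$. The sign
depends only on the class of $K_0$, since restriction maps the group $N$
of $X$ to that of $D$. Both sides satisfy (ii) and (iii) in $K_0$, so
the sign is a character of $F/R$, now for $m=n+1$. Writing it as
$u\circ\partial$ gives the required signs $u(L)$.
\end{proof}

\begin{ex}\label{example}
The signs in \ref{ungraded} cannot be avoided. Over a field of
characteristic different from $2$, let
$X=\mathbb P^2\sqcup\mathbb P^2$, and let $h$ exchange the two
components. Consider the $4$-cube
\[
K_v=\oo(v_1+v_2-2)\sqcup\oo(v_3+v_4-2).
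\]
Then $h^*K=\sigma^*K$ for $\sigma=(13)(24)$. So there are two
isomorphisms $\delta'(K)\to\delta'(\sigma^*K)$, namely pullback by $h$
and the symmetry. The bundles $\oo(-1)$ and $\oo(-2)$ have no
cohomology. Hence the cohomology of $K_v$ has as basis the sections $1$
on the components where $K_v$ is $\oo$. In these bases, pullback by $h$
has determinant $1$ at every vertex except $(1,1,1,1)$, where it
exchanges two basis vectors. The two isomorphisms thus differ by $-1$.
By (iii), \emph{no $4$-cube structure on $\delta'$ is invariant under
$h$}.

For the same reason, (1) and (2) cannot hold for $\delta'$ if the signs
of the restriction isomorphisms are fixed by a rule invariant under
isomorphisms. The argument of \ref{unique} would then make the structure
unique, and so invariant under $h$. The graded structure of \ref{main}
does have this invariance.
\end{ex}

\begin{thebibliography}{EGA}

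\bibitem[AHS]{AHS} M. Ando, M. J. Hopkins and N. P. Strickland,
\emph{Elliptic spectra, the Witten genus and the theorem of the cube},
Invent. Math. 146 (2001), 595--687.

\bibitem[BE]{BE} S. Boucksom and D. Eriksson, \emph{Spaces of norms,
determinant of cohomology and Fekete points in non-Archimedean
geometry}, Adv. Math. 378 (2021), 107501.

\bibitem[Br]{Br} L. Breen, \emph{Fonctions th\^eta et th\'eor\`eme du
cube}, Lecture Notes in Math. 980, Springer, 1983.

\bibitem[De]{De} P. Deligne, \emph{Le d\'eterminant de la cohomologie},
Contemp. Math. 67 (1987), 93--177.

\bibitem[Do]{Do} P. Dolce, \emph{Explicit Deligne pairing},
arXiv:1911.05367.

\bibitem[D1]{D1} F. Ducrot, \emph{Structures du cube et fibr\'es
d'intersection}, arXiv:alg-geom/9712010.

\bibitem[D2]{D2} F. Ducrot, \emph{Cube structures and intersection
bundles}, J. Pure Appl. Algebra 195 (2005), 33--73.

\bibitem[EGA]{EGA} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements
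de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES
28 (1966).

\bibitem[El]{El} R. Elkik, \emph{Fibr\'es d'intersections et
int\'egrales de classes de Chern}, Ann. Sci. \'Ecole Norm. Sup. 22
(1989), 195--226.

\bibitem[EF]{EF} D. Eriksson and G. Freixas i Montplet, \emph{The
Deligne--Riemann--Roch isomorphism}, arXiv:2509.05077.

\bibitem[GKZ]{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky,
\emph{Discriminants, resultants, and multidimensional determinants},
Birkh\"auser, 1994.

\bibitem[Gr]{Gr} D. Grayson, \emph{Algebraic $K$-theory via binary
complexes}, J. Amer. Math. Soc. 25 (2012), 1149--1167.

\bibitem[Kl]{Kl} S. Kleiman, \emph{Toward a numerical theory of
ampleness}, Ann. of Math. 84 (1966), 293--344.

\bibitem[Kn]{Kn} F. Knudsen, \emph{Determinant functors on exact
categories and their extensions to categories of bounded complexes},
Michigan Math. J. 50 (2002), 407--444.

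\bibitem[KM]{KM} F. Knudsen and D. Mumford, \emph{The projectivity of
the moduli space of stable curves I: preliminaries on ``det'' and
``Div''}, Math. Scand. 39 (1976), 19--55.

\bibitem[Mi]{Mi} A. Micali, \emph{Sur les alg\`ebres universelles}, Ann.
Inst. Fourier 14 (1964), 33--87.

\bibitem[MG]{MG} E. Mu\~noz Garc\'ia, \emph{Fibr\'es d'intersection},
Compositio Math. 124 (2000), 219--252.

\bibitem[Ne]{Ne} A. Nenashev, \emph{$K_1$ by generators and relations},
J. Pure Appl. Algebra 131 (1998), 195--212.

\bibitem[Ro]{Ro} D. R\"ossler, \emph{Canonical isomorphisms of
determinant line bundles}, arXiv:1904.03685.

\end{thebibliography}
\end{document}
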